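\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator*{\argmin}{argmin}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\lam}{\boldsymbol{\lambda}}

\title{A Short Proof of the Hardness of Pessimistic\\ Bilevel Linear Programs in Fixed Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Ketkov and Prokopyev that pessimistic bilevel linear programs with a fixed number of follower \textit{variables} are strongly $\NP$-complete. We prove hardness by a direct reduction from 3-SAT in which the follower chooses a point of a polygon and each clause controls one side of that polygon. Correctness is checked by substituting a single point into the constraints. The reduction needs two follower variables instead of six, and we show that one variable does not suffice unless $\mathrm{P}=\NP$. Membership in $\NP$ is proved in a few lines from linear programming duality. The same lemma also shortens the proof of polynomial-time solvability for a fixed number of follower \textit{constraints}.
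\end{abstract}

\section{Introduction}

Many hard optimization problems become tractable once a dimension is held constant, the best-known example being integer programming with a fixed number of variables~\cite{Lenstra}. In \textit{bilevel optimization}, where a \textit{leader} decides first and a \textit{follower} responds optimally, the effect of such a restriction depends on how the follower breaks ties. An \textit{optimistic} leader may pick among the optimal responses, whereas a \textit{pessimistic} leader must be prepared for all of them. This note gives an elementary explanation of why the second convention leads to hardness even when the follower is confined to the plane.

\subsection{Bilevel Linear Programs}

We use the model of~\cite{KP}, in which all data are rational. The leader selects $\x$ from a polyhedron $\tilde X\subseteq\R^{n_l}_+$ given by linear inequalities. The follower's feasible set and \textit{reaction set} are
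\[
Y(\x):=\{\y\in\R^{n_f}_+:\ \mathbf{A}_f\x+\mathbf{G}_f\y\le\mathbf{h}_f\},
\qquad
R(\x):=\argmin_{\y\in Y(\x)}\ \mathbf{d}_f^\top\y,
\]
where $\mathbf{A}_f$ and $\mathbf{G}_f$ have $m_f$ rows. The pessimistic bilevel linear program is
\begin{subequations}
\begin{align}
[\textbf{PBLP}]:\quad \min_{\x\in\tilde X}\ & \max_{\y\in R(\x)}\ \mathbf{c}_l^\top\x+\mathbf{d}_l^\top\y\\
\text{s.t. }\ & \mathbf{a}_j^\top\x+\mathbf{g}_j^\top\y\le h_j\quad\forall\,\y\in R(\x),\ \forall\,j\in J.\label{eq:coupling}
\end{align}
\end{subequations}
The inequalities~\eqref{eq:coupling} are the \textit{coupling constraints}. The decision version asks whether some feasible $\x$ has objective value at most a given rational number~$\theta$.

Bilevel linear programs are strongly $\NP$-hard in general~\cite{Hansen}, but the optimistic version is polynomially solvable for fixed $n_f$~\cite{Deng,Liu}. Ketkov and Prokopyev~\cite[Theorem~3]{KP} showed that [\textbf{PBLP}], in contrast, is strongly $\NP$-complete for fixed $n_f$. They also showed that both versions are polynomially solvable for fixed $m_f$. Buchheim and Duer~\cite{BD} have since refined this classification in terms of parameterized complexity.

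\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Restriction & Optimistic version & Pessimistic version\\
\midrule
$m_f$ fixed & $\mathrm{P}$ \cite{KP} & $\mathrm{P}$ (\cite{KP}; Theorem~\ref{thm:poly})\\
$n_f=1$ & $\mathrm{P}$ \cite{Deng,Liu} & $\mathrm{P}$ (Theorem~\ref{thm:poly})\\
$n_f\ge2$ fixed & $\mathrm{P}$ \cite{Deng,Liu} & strongly $\NP$-complete (\cite{KP} for $n_f\ge6$; Theorem~\ref{thm:main})\\
\bottomrule
\end{tabular}
\caption{Bilevel linear programs with a restricted follower.}
\label{tab}
\end{table}

Our contributions are the following; see also Table~\ref{tab}.
\begin{itemize}
\item As our main result, we give a short, self-contained proof that [\textbf{PBLP}] is strongly $\NP$-complete for every fixed $n_f\ge2$ (Theorem~\ref{thm:main}).
\item As a by-product, we obtain polynomial-time algorithms for $n_f=1$ and for fixed $m_f$ (Theorem~\ref{thm:poly}). These are not used in the proof of the main result.
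\end{itemize}

\subsection{Earlier Proofs}

The reduction in~\cite{KP}, which is the only earlier one we know for this theorem, starts from the independent set problem. It expresses the integrality of each leader variable by an auxiliary linear program with moment constraints, dualizes these programs, and splits the three free dual variables into six nonnegative ones. It then uses explicit dual optimal solutions to justify bounding the follower's feasible set. Our reduction has none of these steps. The leader's variables are never forced to be integral, no program is dualized, and the follower's variables are nonnegative and bounded from the start.

Several ingredients have precedents. From~\cite{KP} we keep the zero follower objective and the use of the square $(j-k)^2$ to single out one index, which appears there as a variance. We realize this square through tangents to a parabola, a standard device in computational geometry. Bounding a quantity by each literal of a clause is the idea of Nohadani and Sharma~\cite{NS}, whose 3-SAT reduction for decision-dependent robust optimization spends one dimension per clause.

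Membership in $\NP$ is due to Buchheim~\cite{Buchheim}; see also~\cite{Poss} for a proof through robust optimization in the optimistic case. We follow Buchheim in certifying each coupling constraint separately. We avoid certifying the follower's optimality by using the relaxation of Zeng~\cite{Zeng}, in which the leader supplies a feasible follower solution.

Section~\ref{sec:model} states our assumption and proves membership in $\NP$. Section~\ref{sec:poly} treats the tractable cases, Section~\ref{sec:hard} contains the reduction, and Section~\ref{sec:end} concludes.

\medskip\noindent\textbf{Notation.} Vectors and matrices are set in bold, $\mathbf{I}$ is an identity matrix, and inequalities between vectors are componentwise.

\section{Complexity of Pessimistic Bilevel Linear Programs}

\subsection{Problem Definition and Dual Reformulation}\label{sec:model}

As in~\cite{KP}, all statements concern instances with the following property.
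\begin{itemize}
\item[\textbf{A1.}] The set $\tilde X$ and the sets $Y(\x)$, $\x\in\tilde X$, are nonempty and bounded.
\end{itemize}
We use three textbook facts on linear programming~\cite{Schrijver}: strong duality, polynomial-time solvability, and the fact that the extreme points of a polyhedron have encoding length polynomial in that of its rational defining inequalities.

We treat the objective bound as one more coupling constraint by setting $(\mathbf{a}_0,\mathbf{g}_0,h_0):=(\mathbf{c}_l,\mathbf{d}_l,\theta)$ and $J_0:=J\cup\{0\}$. Define
\[
\M:=\begin{pmatrix}\mathbf{G}_f\\ \mathbf{d}_f^\top\end{pmatrix},\qquad
\rr(\x,\z):=\begin{pmatrix}\mathbf{h}_f-\mathbf{A}_f\x\\ \mathbf{d}_f^\top\z\end{pmatrix},\qquad
\Lambda_j:=\{\lam\ge\mathbf{0}:\ \M^\top\lam\ge\mathbf{g}_j\}.
\]
For a given tuple of multipliers $\lam_j\in\Lambda_j$, $j\in J_0$, the following system is linear in $(\x,\z,\theta)$:
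\begin{equation}\label{eq:system}
\x\in\tilde X,\qquad \z\in Y(\x),\qquad \mathbf{a}_j^\top\x+\lam_j^\top\rr(\x,\z)\le h_j\quad\forall\,j\in J_0.
\end{equation}

\begin{lemma}\label{lem:dual}
Let Assumption~\textbf{A1} hold.
\begin{enumerate}
\item[(i)] In every solution of~\eqref{eq:system}, $\x$ is feasible for \textup{[\textbf{PBLP}]} with objective value at most~$\theta$.
\item[(ii)] Let $\x$ be feasible with objective value at most $\theta$, and let $\z\in R(\x)$. Then $\lam^\top\rr(\x,\z)$ attains its minimum over each $\Lambda_j$ at an extreme point, and~\eqref{eq:system} holds for any choice of minimizers~$\lam_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every $\y\in R(\x)$ satisfies $\mathbf{d}_f^\top\y\le\mathbf{d}_f^\top\z$, and hence $\M\y\le\rr(\x,\z)$. Since $\y$ and $\lam_j$ are nonnegative, $\mathbf{g}_j^\top\y\le\lam_j^\top\M\y\le\lam_j^\top\rr(\x,\z)\le h_j-\mathbf{a}_j^\top\x$ for all $j\in J_0$.

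(ii) Here $R(\x)=\{\y\ge\mathbf{0}:\M\y\le\rr(\x,\z)\}$, and this set is nonempty and bounded. Strong duality gives
\[
\min_{\lam\in\Lambda_j}\lam^\top\rr(\x,\z)=\max_{\y\in R(\x)}\mathbf{g}_j^\top\y\le h_j-\mathbf{a}_j^\top\x.
\]
The minimum is attained at an extreme point because $\Lambda_j$ lies in the nonnegative orthant.
\end{proof}

\begin{corollary}\label{cor:np}
Under Assumption~\textbf{A1}, the decision version of \textup{[\textbf{PBLP}]} is in $\NP$.
\end{corollary}

\begin{proof}
Guess an extreme point $\lam_j$ of each $\Lambda_j$. These polyhedra do not depend on $\x$, so the guess has polynomial length. Verify that $\lam_j\in\Lambda_j$, and test~\eqref{eq:system} by linear programming. By Lemma~\ref{lem:dual}, some guess succeeds exactly for the ``yes'' instances.
\end{proof}

\subsection{Polynomial-Time Solvability}\label{sec:poly}

In two cases the guess can be replaced by enumeration. The case of fixed $m_f$ is Theorem~2 of~\cite{KP}, from which we take the use of a hyperplane arrangement. Because Lemma~\ref{lem:dual}(i) holds for every $\x$, we need neither to model the follower's value function nor to optimize over open cells.

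\begin{theorem}\label{thm:poly}
Under Assumption~\textbf{A1}, \textup{[\textbf{PBLP}]} can be solved in polynomial time if $n_f=1$ or if $m_f$ is fixed.
\end{theorem}

\begin{proof}
It suffices to list, in polynomial time, tuples in $\prod_{j\in J_0}\Lambda_j$ such that the list contains a tuple of minimizers for every $\rr=\rr(\x,\z)$ with $\x\in\tilde X$ and $\z\in R(\x)$. By Lemma~\ref{lem:dual}, we may then minimize $\theta$ subject to~\eqref{eq:system} for each listed tuple and return the best solution, or report infeasibility if there is none. Put $q:=m_f+1$.

Suppose that $n_f=1$, so that each $g_j$ is a scalar. The two polyhedra $\Lambda^\pm:=\{\lam\in\R^q_+:\M^\top\lam\ge\pm1\}$ are defined by $q+1$ inequalities each, and so have at most $q+1$ extreme points each. For every pair $(\lam^+,\lam^-)$ of such points, list the tuple with $\lam_j=g_j\lam^+$ if $g_j\ge0$ and $\lam_j=-g_j\lam^-$ otherwise. Some pair is dual optimal for maximizing $y$ and $-y$ over $R(\x)$. By scaling, its tuple consists of minimizers.

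Suppose that $m_f$ is fixed. The matrix $(\M\ \ \mathbf{I})$ has polynomially many bases $\mathbf{B}$, so the entries of the vectors $\mathbf{B}^{-1}\rr$ are polynomially many linear forms in $\rr\in\R^q$. In fixed dimension $q$, any $p$ linear forms realize $O(p^q)$ sign patterns in $\{-,0,+\}^p$~\cite{EOS}. These can be listed in polynomial time by adding one form at a time and testing each extended pattern by linear programming.

Now consider the programs $\max\{\mathbf{g}_j^\top\y:\M\y+\mathbf{s}=\rr,\ \y,\mathbf{s}\ge\mathbf{0}\}$. Primal feasibility of a basis depends only on the sign pattern of $\rr$, and its dual solution does not depend on $\rr$ at all. For each pattern, search for one primal and dual feasible basis for every $j\in J_0$. If all are found, list the tuple of their dual solutions, which is then optimal for every $\rr$ with this pattern. The search succeeds for the pattern of $\rr(\x,\z)$, where each program has a finite optimum.
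\end{proof}

\subsection{\textit{NP}-Hardness Result}\label{sec:hard}

We reduce from the following $\NP$-complete problem~\cite{GJ}.
\begin{itemize}
\item[] [\textbf{3-SAT}]: Given clauses $C_1,\dots,C_m$, each consisting of one to three literals over Boolean variables $u_1,\dots,u_n$, is there an assignment that satisfies all clauses?
\end{itemize}

Let $\tilde X:=[0,1]^n$ and $J:=\{1,\dots,m\}$. For a literal $\ell$, write $\ell(\x):=x_i$ if $\ell=u_i$, and $\ell(\x):=1-x_i$ if $\ell=\neg u_i$. All objective coefficients are zero, so that $R(\x)=Y(\x)$. The follower chooses $\y\in\R^2_+$ subject to
\begin{equation}\label{eq:follower}
2j\,y_1+y_2\le m^2+j^2+1-\ell(\x)\qquad\forall\,j\in J,\ \forall\,\ell\in C_j,
\end{equation}
and the coupling constraints are
\begin{equation}\label{eq:leader}
2j\,y_1+y_2\le m^2+j^2\qquad\forall\,\y\in Y(\x),\ \forall\,j\in J.
\end{equation}
Geometrically, \eqref{eq:leader} describes a polygon with $m$ sides tangent to the parabola $y_2=m^2-y_1^2$. In~\eqref{eq:follower}, side $j$ is pushed outward unless some literal of $C_j$ holds it in place.

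\begin{lemma}\label{lem:polygon}
A point $\x\in[0,1]^n$ satisfies~\eqref{eq:leader} if and only if every clause contains a literal $\ell$ with $\ell(\x)=1$.
\end{lemma}

\begin{proof}
If every clause contains such a literal, then each inequality in~\eqref{eq:leader} is one of the follower's own constraints~\eqref{eq:follower}.

Otherwise, some clause $C_k$ has $\varepsilon:=\min_{\ell\in C_k}(1-\ell(\x))\in(0,1]$. The point $\y:=(k,\ m^2-k^2+\varepsilon)$ is nonnegative, and
\[
2j\,y_1+y_2=m^2+j^2+\varepsilon-(j-k)^2\qquad\forall\,j\in J.
\]
Thus~\eqref{eq:follower} holds for $j\ne k$ because $\varepsilon\le1\le(j-k)^2$, and for $j=k$ by the choice of $\varepsilon$. Hence $\y\in Y(\x)$, and $\y$ violates the $k$-th inequality in~\eqref{eq:leader} by $\varepsilon$.
\end{proof}

\begin{theorem}\label{thm:main}
Under Assumption~\textbf{A1}, the decision version of \textup{[\textbf{PBLP}]} is strongly $\NP$-complete for every fixed $n_f\ge2$.
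\end{theorem}

\begin{proof}
Membership in $\NP$ is Corollary~\ref{cor:np}. For hardness, take the instance above with $\theta=0$. It is built in polynomial time, and its data are integers of absolute value at most $2m^2+1$. It satisfies \textbf{A1}, since $\mathbf{0}\in Y(\x)$ and every $\y\in Y(\x)$ obeys $\y\ge\mathbf{0}$ and $2y_1+y_2\le m^2+2$.

By Lemma~\ref{lem:polygon}, a satisfying assignment, read as a binary vector, is feasible. Conversely, given a feasible $\x$, declare $u_i$ true exactly when $x_i=1$. Every literal with $\ell(\x)=1$ is then true, so all clauses are satisfied by Lemma~\ref{lem:polygon}. This settles $n_f=2$. For larger $n_f$, add follower variables constrained to be zero.
\end{proof}

The construction also recovers the optimization instances of~\cite{KP}. With the clauses $u_i\vee\neg u_i$, $i=1,\dots,n$, Lemma~\ref{lem:polygon} says that the leader's feasible set is exactly $\{0,1\}^n$. Adding $x_i+x_j\le1$ for the edges of a graph and minimizing $-\sum_i x_i$ gives the independent set problem, now with two follower variables. Hardness therefore persists for instances that are known to be feasible.

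\section{Conclusion}\label{sec:end}

The hardness of pessimistic bilevel linear programs with few follower variables comes from a simple geometric fact. An interval has only two ends, whereas a polygon can have arbitrarily many sides, and the coupling constraints can impose a separate disjunction on each of them. This places the boundary of tractability between one and two follower variables. We have not considered the quadratic problems of~\cite{KP}, and it would be interesting to know whether their hardness results admit equally direct proofs.

\end{document}
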